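# The exact worst-case risk of Bayesian model averaging – how much multiplicity correction is right?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case prediction risk, over all design matrices, of Bayesian model averaging with Zellner's $g$-prior. Suppose that $k$ of $p$ predictors are active and put $L=\log(p/k)$. A model space prior and a value of $g$ together charge a log-odds penalty $\lambda$ for each predictor. The worst-case risk is asymptotic to $\sigma^2k\lambda\{1+\sqrt{L/(\lambda-L)}\}$ when $L<\lambda\le 3L/2$, and to $2\sigma^2k\lambda$ when $\lambda\ge 5L/2$. In between we bound it within 21%. It follows that there is a unique optimal multiplicity correction, $\lambda\approx1.432L$, with risk $3.611\sigma^2kL$. For very sparse signals, the matryoshka doll prior with $g=n$ comes within 0.3% of this optimum when $p=n$, but it loses the minimax rate when $\log p/\log n\to\infty$. Both statements about this prior also hold with unknown variance and no bound on model size.

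## 1 Introduction

Consider the regression model
$$
y=\mu+\sigma\xi,\qquad \mu=X\beta,\qquad \xi\sim N_n(0,I), \tag{1}
$$
where $X$ has $p$ columns and any predictors common to all models have been projected out. Bayesian model averaging estimates $\mu$ by its posterior mean over the $2^p$ submodels. To use it one must choose a model space prior, and with it a correction for multiplicity.

There is no agreement on how strong this correction should be. Ley and Steel (2009) and Scott and Berger (2010) recommend the Beta-Binomial$(1,1)$ prior. Wilson et al. (2010) let the second parameter grow like $p$, and Castillo et al. (2015) let it grow like $p^u$ with $u>1$. Womack, Taylor-Rodríguez and Fuentes (2025) introduce the matryoshka doll prior. They argue, from prior odds and from simulations with independent predictors, that its correction is "just right". Berger et al. (2026) find it too parsimonious, and Womack and Taylor-Rodríguez (2026) disagree. A default prior will be used on designs that nobody has inspected, so a natural way to compare these proposals is by their risk on the least favorable design.

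Existing theory does not allow this comparison. Let $k$ be the number of active predictors and $L=\log(p/k)$. For orthogonal designs the minimax risk is asymptotic to $2\sigma^2kL$ (Donoho et al., 1992). For arbitrary designs, Foster and George (1994), Birgé and Massart (2007) and Abramovich and Grinshtein (2010) study the selection of a single model. Leung and Barron (2006) and Rigollet and Tsybakov (2011) obtain bounds of order $\sigma^2kL$ for averaging, with leading constant 4, but their weights use the square root of the likelihood. The result of Høgsgaard et al. (2026) for random designs also needs a high temperature, and Martin et al. (2017) use a fractional likelihood. For an untempered posterior, Gao et al. (2020) obtain the rate $\sigma^2kL$ on every design, with a specially built prior and a sufficiently large penalty constant. To our knowledge, the worst-case risk of the ordinary $g$-prior model average has not been found for any of the priors above.

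We find this risk, including its leading constant, for all penalties outside one interval, and we show that the optimal penalty lies outside that interval. For example, take the procedure simulated by Womack et al. (2025): the matryoshka doll prior, $g=n$, unknown variance and no sieve. If $p\ge n$, $k\to\infty$ and $k\log p=n^{o(1)}$, its worst-case risk over signals with $\|\mu\|^2\le n\sigma^2$ is
$$
(1+o(1))\;\sigma^2k\,\log(p\sqrt n)\left(1+\sqrt{\frac{2\log p}{\log n}}\right). \tag{2}
$$

The main new step uses the fact that the union of two models is again a model. We draw one model from the posterior and a second from the posterior for a correlated copy of the noise. Their union can fit any weighted average of the two fits, yet it cannot improve on the posterior in the Gibbs variational principle. This limits how misleading a design can be. A highly collinear design attains the limit.

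The paper is organized as follows. Section 2 expresses the usual priors as penalties. Section 3 derives the worst-case risk. Section 4 identifies the optimal correction, treats unknown variance and compares the priors. Section 5 discusses what remains open.

## 2 Model space priors as penalties

### 2.1 Definition of the model average

For $A\subseteq\{1,\dots,p\}$, let $V_A$ be the span of the corresponding columns and $P_A$ the projection onto it. Under model $A$, the $g$-prior (Zellner, 1986) is $\mu\sim N(0,g\sigma^2P_A)$. Unless stated otherwise, a *model* is a set of linearly independent columns. We treat $\sigma$ as known until Section 4.2.

With model space prior $\pi$ and $\alpha=g/(1+g)$, the posterior model probabilities are
$$
w_A\propto\exp\left\{\frac{\alpha\|P_Ay\|^2}{2\sigma^2}-h_A\right\},\qquad h_A=-\log\frac{\pi(A)}{\pi(\emptyset)}+\frac{|A|}{2}\log(1+g).
$$
The posterior mean is $\hat\mu=\alpha\bar\mu$, where $\bar\mu=\sum_Aw_AP_Ay$.

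### 2.2 The penalty per predictor

We say that the prior has *penalty* $\lambda$ at sparsity $k$ if, for some $\nu\in[0,1]$ and uniformly in $A$ and $X$,
$$
h_A=\varphi(|A|)+O(|A|+k),\qquad \varphi(j)=j\{\lambda-\nu\log(j/k)\}. \tag{3}
$$

The matryoshka doll prior $\mathrm{MD}(\eta)$ is defined by $\pi(A)=\eta\sum_{C\supsetneq A}\pi(C)$ for every proper subset $A$. We write $\mathrm{BB}(1,b)$ for the Beta-Binomial prior with integer $b\ge1$.

**Proposition 1.** *Condition (3) holds for*

1. *$\mathrm{MD}(\eta)$, with $\nu=0$ and $\lambda=\log p+\frac12\log(1+g)$;*
2. *$\mathrm{BB}(1,b)$, with $\nu=1$ and $\lambda=\log\{(p+b)/k\}+\frac12\log(1+g)$.*

*For $\mathrm{MD}(\eta)$ it also holds if rank-deficient models are kept, with singular normal priors, and each is merged with one of its bases.*

*Proof.* Womack et al. (2025, Proposition 2) show that $\pi(A)\propto f_{p-|A|}$, where $f_0=1$ and $f_i=\eta\sum_{j<i}\binom ijf_j$. Put $\theta=\log(1+1/\eta)$. Then $f_i\theta^i/i!$ is the renewal sequence of the probability distribution $(\eta\theta^j/j!)_{j\ge1}$, so it is bounded above and away from zero. Since $\pi(\emptyset)=\eta/(1+\eta)$,
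$$
\pi(A)\asymp\theta^{|A|}(p-|A|)!/p!. \tag{4}
$$
The first claim follows from $(p/e)^j\le p!/(p-j)!\le p^j$. For the second, $\pi(\emptyset)/\pi(A)=\binom{p+b-1}{|A|}$.

Finally, the Bayes factor and the posterior mean within a model depend only on its span, so merging does not change $\hat\mu$. A basis $A$ receives mass only from sets that nest it. By the definition of $\mathrm{MD}(\eta)$, its total mass lies between $\pi(A)$ and $(1+1/\eta)\pi(A)$. ∎

Two properties of $\varphi$ will be used repeatedly. Put
$$
\omega=\lambda-L,\qquad v=\sqrt{\omega/L}.
$$
Thus $\omega$ is the part of the penalty left after paying for the number of models. From $\log\binom pj\le j\log(ep/j)$ and $j\log(j/k)\ge-k$,
$$
\varphi(j)\ge\log\binom pj+(\omega-1)j-k. \tag{5}
$$
Since the binary entropy lies in $[0,1]$,
$$
\varphi(i)+\varphi(j)-(i+j)\le\varphi(i+j)\le\varphi(i)+\varphi(j). \tag{6}
$$

## 3 Risk of the model average

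All limits are taken as $p\to\infty$. We assume (3) and
$$
k\to\infty,\qquad L\to\infty,\qquad \omega/\log L\to\infty,\qquad v=O(1),\qquad g\ge L. \tag{7}
$$
Note that $v$ may tend to zero. A fixed $g$ shrinks very large signals, so we bound the signal and define
$$
\mathcal R=\sup_{X\in\mathbb R^{n\times p}}\ \sup_{\|\beta\|_0\le k,\ \|X\beta\|^2\le\Gamma\sigma^2}E\|\hat\mu-X\beta\|^2 .
$$

**Theorem 2.** *Assume (3) and (7), and suppose that $n\gg kL/v^6$ and $kL/v^4\ll\Gamma\ll g^2kL$. Then*
$$
(1-o(1))\,\Lambda_-\le\frac{\mathcal R}{\sigma^2k\lambda}\le(1+o(1))\,\Lambda_+,
$$
*where $\Lambda_-=\max\{2,\,1+1/v\}$ and*
$$
\Lambda_+=\begin{cases}1+1/v,& v^2\le 1/2,\\ 1+\sqrt2,&1/2<v^2<35/24,\\ 2,&v^2\ge35/24.\end{cases}
$$
*In particular, the bounds match in the first and third cases.*

When $v$ stays away from zero, the condition on $n$ is simply $n\gg kL$.

The rest of the section proves the theorem, with $\sigma=1$. Because $\|\hat\mu-\alpha(\bar\mu-\mu)-\mu\|^2=(1-\alpha)^2\|\mu\|^2\le\Gamma/g^2=o(kL)$ and $\alpha\to1$, it suffices to study
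$$
R=E\|\bar\mu-\mu\|^2 .
$$
We first collect relations between $R$ and the information that a posterior draw carries about the noise. A linear combination of them gives the upper bound. We then construct the least favorable designs.

### 3.1 Information inequalities

Here $n$, $X$ and $\mu\in\mathbb R^n$ are arbitrary, and all error terms are uniform in them. Put
$$
\delta_A=P_Ay-\mu,\qquad \ell_A=\langle\xi,\delta_A\rangle-\tfrac12\|\delta_A\|^2=\max_{z\in V_A-\mu}\left\{\langle\xi,z\rangle-\tfrac12\|z\|^2\right\}.
$$
The difference $\ell_A-\frac12\|P_Ay\|^2$ does not depend on $A$, so $w_A\propto\exp(\alpha\ell_A-h_A)$.

Let $\hat A$ be a draw from $w$, and let $H$ denote Shannon entropy. Define
$$
D=E\|\delta_{\hat A}\|^2,\qquad G=E\langle\xi,\delta_{\hat A}\rangle,\qquad \bar m=E|\hat A|,
$$
$$
I=H(\hat A)-H(\hat A\mid\xi),\qquad S=Eh_{\hat A}-H(\hat A).
$$
For any random model $\tilde A$, set $F(\tilde A)=E[\alpha\ell_{\tilde A}-h_{\tilde A}]+H(\tilde A\mid\xi)$. The Gibbs variational principle gives
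$$
F(\tilde A)\le E\log\sum_Ae^{\alpha\ell_A-h_A}=F(\hat A)=\alpha(G-D/2)-S-I. \tag{8}
$$

Write $\bar\delta(\xi)=\bar\mu-\mu$. For standard Gaussian vectors $\xi,\xi'$ with correlation $\rho$, let $q(\rho)=E\langle\bar\delta(\xi),\bar\delta(\xi')\rangle$. The Hermite expansion of $\bar\delta$ shows that
$$
q(\rho)=\sum_{j\ge0}q_j\rho^j,\qquad q_j\ge0.
$$
Finally, put
$$
\bar q=\int_0^1q(\rho)\,d\rho,\qquad B=\min_A\left\{\tfrac12\|\mu-P_A\mu\|^2+h_A\right\},\qquad \mathcal E=\frac DL+(\bar m+k)\log L .
$$
By (5), $B\ge-O(k)$.

**Proposition 3.** *Under (3) and (7), the following hold.*

1. *$S\ge\bar m\omega-O(\mathcal E)$ and $S\ge v^2I-O(\mathcal E)$.*
2. *For $|s|\le1$, $\;sG\le I+\frac{s^2}2(D-\bar q)+O(\mathcal E)$.*
3. *$R=D-G+O(\mathcal E)$.*
4. *$D/2-G+S+I\le B+O(\mathcal E)$.*
5. *For $x,\rho\in[0,1]$, $\;x(1-x)\{D-q(\rho)\}-x(1-\rho)G\le S+\rho^2I+O(\mathcal E)$.*
6. *$\mathcal E=o(B+kL)$, $\;\bar m=O\{(B+kL)/\omega\}$ and $D=O\{(B+kL)/v^2\}$.*

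Parts 3 and 4 follow the method of Leung and Barron (2006). Part 2 is a version of Talagrand's (1996) transport inequality, proved with a Brownian motion in the spirit of Lehec (2013). Part 5 is the union inequality described in the introduction.

*Proof.* **Part 1.** For any random subset $C$ of $\{1,\dots,p\}$, comparison with the weights $2^{-|C|-1}\binom p{|C|}^{-1}$ gives
$$
H(C)\le E\log\binom p{|C|}+(E|C|+1)\log2. \tag{9}
$$
With (3) and (5), this gives $S\ge\bar m\omega-O(\bar m+k)$. Next, $\sum_Ae^{-L|A|}\le(1+k/p)^p\le e^k$, so
$$
I\le H(\hat A)\le\bar mL+k. \tag{10}
$$
The second claim follows because $\omega=v^2L$.

**Part 2.** Let $W$ be a Brownian motion with $W_1=\xi$, conditionally independent of $\hat A$ given $\xi$. Let $z_t=E[\bar\delta(\xi)\mid W_t]$, so that $E\|z_t\|^2=q(t)$. For each fixed vector $z$, put
$$
\Phi(W,z)=s\langle z,W_1\rangle-s\int_0^1\langle z_t,dW_t\rangle-\frac{s^2}2\int_0^1\|z-z_t\|^2dt .
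$$
Then $Ee^{\Phi(W,z)}\le1$, since $e^\Phi$ is the terminal value of an exponential local martingale.

Let $\Theta=\delta_{\hat A}+P_{\hat A}\zeta$, where $\zeta$ is an independent standard Gaussian vector. Consider a reference law for $(A,z)$, independent of $W$, under which $A$ has the marginal law of $\hat A$ and $z\mid A\sim N(P_A\mu-\mu,\,LP_A)$. The Kullback–Leibler divergence of the law of $(W,\hat A,\Theta)$ from this product law is
$$
I+E\left[\frac{\|P_{\hat A}\xi\|^2}{2L}+\frac{|\hat A|}2\Big(\log L-1+\frac1L\Big)\right]=I+O(\mathcal E),
$$
because $\|P_A\xi\|\le\|\delta_A\|$. By the Donsker–Varadhan inequality, this divergence bounds $E\Phi(W,\Theta)$.

The stochastic integral has mean zero. Also $E[\Theta\mid W]=\bar\delta(\xi)$, so $E\|\Theta-z_t\|^2=D+\bar m-q(t)$. Hence $E\Phi(W,\Theta)=sG-\frac{s^2}2(D+\bar m-\bar q)$, which proves the claim.

Taking $s=\pm1$ and using (10) shows that $|G|=O(L\mathcal E)$. We also have $0\le q(\rho)\le D\le L\mathcal E$ and $1-\alpha\le1/L$. Therefore $\alpha$ can be replaced by 1 in front of $D$, $G$ or $q(\rho)$ at a cost of $O(\mathcal E)$.

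**Part 3.** We have $\nabla_yw_A=\alpha w_A(P_Ay-\bar\mu)$. Stein's lemma gives $G=E\operatorname{div}\bar\mu=\bar m+\alpha(D-R)$.

**Part 4.** For fixed $A$, the choice $z=P_A\mu-\mu$ shows that $E\ell_A\ge-\frac12\|\mu-P_A\mu\|^2$. Apply (8) with $\tilde A$ equal to the model that attains $B$.

**Part 5.** Given $\xi$, and independently of $\hat A$, draw $\xi'\sim N(\rho\xi,(1-\rho^2)I_n)$. Then draw $\hat A'$ from the posterior for the data $y'=\mu+\xi'$, and put $\delta'=P_{\hat A'}y'-\mu$. We have
$$
E\|\delta'\|^2=D,\qquad E\langle\xi,\delta'\rangle=\rho G,\qquad E\langle\delta_{\hat A},\delta'\rangle=q(\rho).
$$
By a fixed rule, extend $\hat A$ to a basis $U=\hat A\cup C$ of $V_{\hat A}+V_{\hat A'}$, with $C\subseteq\hat A'\setminus\hat A$. Put $C'=\hat A'\setminus C$. The vector $(1-x)\delta_{\hat A}+x\delta'$ lies in $V_U-\mu$, so
$$
E\ell_U\ge G-D/2-x(1-\rho)G+x(1-x)\{D-q(\rho)\}. \tag{11}
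$$

The pair $(\hat A,\hat A')$ is determined by $U$, $C'$ and a subset of $U$. The two models are conditionally independent given $\xi$. Thus
$$
H(U\mid\xi)\ge H(\hat A\mid\xi)+H(\hat A'\mid\xi)-H(C')-2\bar m\log2 .
$$
Since $|U|+|C'|=|\hat A|+|\hat A'|$, relations (9), (5) and (6) give
$$
Eh_U+H(C')\le E[\varphi(|U|)+\varphi(|C'|)]+O(\bar m+k)\le2Eh_{\hat A}+O(\bar m+k).
$$

Given $\hat A'$, the law of $\xi$ is obtained from that of $\xi'$ by the Ornstein–Uhlenbeck map $\xi'\mapsto\rho\xi'+\sqrt{1-\rho^2}\,\zeta$. This map multiplies relative entropy with respect to $N(0,I_n)$ by at most $\rho^2$ (Bakry et al., 2014, Theorem 5.2.1 and Proposition 5.5.1). Averaging over $\hat A'$ yields $H(\hat A'\mid\xi)\ge H(\hat A)-\rho^2I$.

Together, these bounds give
$$
F(U)\ge\alpha E\ell_U-(S+I)-(S+\rho^2I)-O(\mathcal E).
$$
Insert (11) and use $F(U)\le F(\hat A)$.

**Part 6.** Parts 1, 2 and 4 with $s=1$ give $\bar m\omega\le B+O(\mathcal E)$. With $s=1/(1+v^2)$ they give $v^2D/\{2(1+v^2)\}\le B+O(\mathcal E)$. Hence
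$$
\mathcal E\le O(\log L/\omega)\,(B+kL+\mathcal E)+k\log L,
$$
and all three claims follow from (7). ∎

### 3.2 Upper bound for every design

The upper bound is an oracle inequality. It requires neither a correct model nor a condition on $n$.

**Theorem 4.** *Under (3) and (7), uniformly in $n$, $X$ and $\mu\in\mathbb R^n$,*
$$
R\le\Lambda_+\{B+o(B+kL)\}.
$$

*Proof.* We refer to the parts of Proposition 3 by number. Put
$$
u=\min(v,2^{-1/2}),\qquad t=1+u,\qquad a=\frac{1-u}{2u}+\frac u{t^2},
$$
and write $\gtrsim$ for an inequality that holds up to $O(\mathcal E/u)$. Let
$$
\Delta=\Big(1+\frac1u\Big)\Big(\frac D2-G+S+I\Big)-(D-G)=\frac{1-u}{2u}D-\frac Gu+\Big(1+\frac1u\Big)(S+I).
$$
Part 1 gives $S/u\gtrsim uI$. Part 5 with $\rho=u$ and $x=u/t$ gives
$$
S\gtrsim\frac u{t^2}\{D-q(u)\}-\frac{u(1-u)}tG-u^2I .
$$
Direct calculation shows that $1/u+u(1-u)/t=2at$ and $1+1/u+u-u^2=2at^2$. Therefore
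$$
\Delta\gtrsim2at^2\Big(I+\frac D{2t^2}-\frac Gt\Big)-\frac u{t^2}q(u)\gtrsim a\bar q-\frac u{t^2}q(u)=\sum_{j\ge0}q_j\Big(\frac a{j+1}-\frac{u^{j+1}}{t^2}\Big),
$$
where the second step is part 2 with $s=1/t$. Every term of the sum is nonnegative, because $u^2\le1/2$ implies
$$
(j+1)u^j\le\frac32\le1+\frac{(1-u^2)(1+u)}{2u^2}=\frac{at^2}u .
$$
Thus $\Delta\gtrsim0$. Parts 3, 4 and 6 now give $R\le(1+1/u)\{B+o(B+kL)\}$. This is the claim for $v^2<35/24$.

Suppose next that $v^2\ge35/24$. Take $x=1/2$ in part 5 and integrate over $\rho$ to get
$$
D-\bar q\le G+4S+\tfrac43I+O(\mathcal E).
$$
Substituting this into part 2 with $s=2/5$, and then using part 1, gives
$$
G\le S+\tfrac{83}{24}I+O(\mathcal E)\le2(S+I)+O(\mathcal E).
$$
Hence $R=2(D/2-G)+G+O(\mathcal E)\le2B+O(\mathcal E)$. ∎

If $\|\beta\|_0\le k$, then $\mu$ lies in the span of a model of size at most $k$, so $B\le k\lambda+O(k)$. This proves the upper bound in Theorem 2. In this case $\mathcal E=o(kL)$.

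### 3.3 Least favorable designs

We need a bound on sums of likelihoods. For $\kappa\ge0$ and a subspace $V$ with bias $b=P_V\mu-\mu$, put
$$
\ell^\kappa(V)=(1+\kappa)\langle\xi,b\rangle-(\tfrac12+\kappa)\|b\|^2+\tfrac12\|P_V\xi\|^2 .
$$
Then
$$
\ell^\kappa(V_A)=\ell_A-\kappa\{\|\delta_A\|^2-\langle\xi,\delta_A\rangle\}. \tag{12}
$$

**Proposition 5.** *Let $V_i$ be finitely many subspaces with dimensions $r_i$ and biases $b_i$. Let $c_i$ be constants and $0<a\le\alpha$. There is a random variable $Y\ge0$ with $EY\le1$ such that*
$$
\log\sum_ie^{\alpha\ell^\kappa(V_i)-c_i}\le\frac\alpha a\left[Y+\log\sum_i(1-a)^{-r_i/2}\exp\Big\{-\frac{ac_i}\alpha+\frac a2\big(a(1+\kappa)^2-1-2\kappa\big)\|b_i\|^2\Big\}\right].
$$

*Proof.* The sum on the left, raised to the power $a/\alpha$, is at most $Z=\sum_i\exp\{a\ell^\kappa(V_i)-ac_i/\alpha\}$. Since $\langle\xi,b_i\rangle$ and $P_{V_i}\xi$ are independent, the sum on the right equals $EZ$. Take $Y=\max\{0,\log(Z/EZ)\}$. Markov's inequality gives $\Pr(Y>x)\le e^{-x}$. ∎

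The next construction is a regression version of Derrida's (1981) random energy model. The design has many nearly identical proxies for each part of the signal. The posterior prefers the proxies whose errors happen to fit the noise. We make those errors as large as possible without making it worthwhile to include two proxies for the same part.

**Theorem 6.** *Under the assumptions of Theorem 2, there are designs and $k$-sparse vectors $\beta$ with $\|X\beta\|^2\le\Gamma$ for which $R\ge(1-o(1))\Lambda_-k\lambda$.*

*Proof.* Fix $\varepsilon\in(0,1/2)$ and let $T=\{1,\dots,k\}$. Steps 1 to 4 give the factor $1+1/v$. Step 5 gives the factor 2 when $v\ge1$.

**Step 1: the design.** Put
$$
t=1+(1-\varepsilon)v,\qquad m=\left\lfloor\frac{(1-\varepsilon)k\lambda}{2\omega}\right\rfloor .
$$
Divide the $p-k$ columns outside $T$ into $m$ blocks of size $N$ or $N+1$. Then $\log N=L+O(\log L)$ and $m\asymp k/v^2$.

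Choose mutually orthogonal subspaces $E_0,E_1,\dots,E_m$ of $\mathbb R^n$. The space $E_0$ has an orthonormal basis $f_2,\dots,f_k$. Each other $E_i$ has dimension $d+1=\lfloor(n-k)/m\rfloor$. The assumption on $n$ gives $\chi:=3\sqrt{L/d}=o(v^2)$.

In $E_i$ choose a unit vector $e_i$, and unit vectors $u_{ij}\perp e_i$, one for each column of block $i$, with pairwise inner products at most $\chi$. Normalized random sign vectors have this property with positive probability, by Hoeffding's inequality and a union bound. Let the columns of block $i$ and the mean be
$$
x_{ij}=e_i\cos\gamma+u_{ij}\sin\gamma,\qquad \mu=M\sum_{i=1}^me_i,\qquad M\sin\gamma=t\sqrt{2L}.
$$
Since $\Gamma\gg kL/v^4$, we can choose $\gamma>0$ with $\gamma^2=o(v^2)$ and $\|\mu\|^2\le\Gamma$. Note that $M^2\gg L$.

The columns in $T$ are $x_1=\mu-K\sum_{l=2}^kf_l$ and $x_l=f_l$ for $2\le l\le k$. Thus $\mu\in V_T$.

For a subset $J$ of block $i$, let $\ell_i^\kappa(J)$ be $\ell^\kappa$ of its span, computed inside $E_i$ with mean $Me_i$. Let $A_i$ be the part of $A$ in block $i$. If $A\not\supseteq T$, then as $K\to\infty$ the space $V_A$ converges to the orthogonal sum of the $V_{A_i}$ and a subspace of $E_0$. There are finitely many models, so we can fix $K$ so large that
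$$
\ell^\kappa(V_A)\le\sum_i\ell_i^\kappa(A_i)+\tfrac12\|P_{E_0}\xi\|^2+Y_0\qquad\text{for all }A\not\supseteq T, \tag{13}
$$
where $Y_0\ge0$ and $EY_0\le1$. Here $\kappa=\tau v$, and $\tau>0$ is a constant that is small enough in terms of $\varepsilon$ and $\sup v$.

Define
$$
Z_\kappa=\sum_Ae^{\alpha\ell^\kappa(V_A)-h_A},\qquad \psi=(2t-t^2)L-\lambda,\qquad \psi_\kappa=\psi-2\kappa t(t-1)L .
$$
We have $\psi=-\omega\{1+(1-\varepsilon)^2\}$ and $\psi-\psi_\kappa=O(\tau\omega)$. For small $\tau$, therefore,
$$
\psi_\kappa\ge-(2-\varepsilon)\omega,\qquad m\psi_\kappa\ge-(1-\varepsilon)k\lambda. \tag{14}
$$

**Step 2: a lower bound for $Z_0$.** Within $E_i$, the column $x_{ij}$ has bias $t\sqrt{2L}\,(u_{ij}\cos\gamma-e_i\sin\gamma)$, whose squared norm is $2t^2L$. The maximum of $N$ independent standard normal variables has mean $\sqrt{2\log N}-O(\log\log N/\sqrt{\log N})$. By the Sudakov–Fernique inequality,
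$$
E\max_j\ell_i^0(\{j\})\ge2tL\cos\gamma\sqrt{1-\chi}-t^2L-O(\log L)=(2t-t^2)L-o(\omega).
$$
Models with one column from each block have $h_A\le m\lambda+O(m+k)$. Since $m\omega=O(kL)$,
$$
E\log Z_0\ge m\psi-o(kL). \tag{15}
$$

**Step 3: an upper bound for $Z_\kappa$.** We apply Proposition 5 several times and leave its terms $Y$ implicit. Their total expectation will be $O(m)=o(kL)$.

Let $a_0=(1+2\kappa)/(1+\kappa)^2$. For large $p$ we have $1/L\le1-a_0\le\kappa^2$, so $a_0\le\alpha$. With $a=a_0$, the bias terms in Proposition 5 vanish, and each dimension contributes a factor of at most $\sqrt L$. We split the models into three classes.

*(a) Models with $j=|A|>kL^2$.* By (5), $h_A\ge\log\binom pj+(\omega-O(1))j$. Also $\kappa^2\log\binom pj\le2\tau^2\omega j$. With $a=a_0$, the terms of size $j$ on the right of Proposition 5 therefore sum to at most $e^{-j\omega/2}$. The logarithm of the contribution of this class is at most $-k\lambda$.

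All other models satisfy $h_A\ge\lambda'|A|-O(k)$ with $\lambda'=\lambda-O(\log L)$. Put
$$
\lambda''=(1-\kappa^2)\lambda'-\tfrac12\log L=L+\omega\{1-O(\tau^2)-o(1)\}.
$$

*(b) The remaining models with $A\supseteq T$.* With $a=a_0$, the relevant sum is at most $\sum_j\binom pje^{-(k+j)\lambda''}\le e^{k-k\lambda''}$, since $\lambda''\ge L$. For small $\tau$, the logarithm of the contribution of this class is at most $-(1-\varepsilon)k\lambda$.

*(c) The remaining models.* By (13), their contribution is at most
$$
e^{O(k)+\|P_{E_0}\xi\|^2/2+Y_0}\prod_{i=1}^m\sum_Je^{\alpha\ell_i^\kappa(J)-\lambda'|J|},
$$
where $J$ ranges over the subsets of block $i$. We split each inner sum by the size of $J$.

- For $J=\emptyset$, take $a=a_0/2$. The logarithm of this term is at most $-\alpha M^2/4\le\psi_\kappa$.
- For $|J|\ge2$, take $a=a_0$. The logarithm of the sum is at most $\log\sum_{r\ge2}(N+1)^re^{-r\lambda''}=-2\omega\{1-O(\tau^2)-o(1)\}$. By (14), this is at most $\psi_\kappa$.
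- For $|J|=1$, take $a=1/\{t(1+\kappa)\}$, which is at most $a_0$. The logarithm of the sum is at most
$$
\alpha\{2t(1+\kappa)-t^2(1+2\kappa)\}L-\lambda+O(\log L)=\psi_\kappa+O(\log L).
$$

We have $m\log L=o(kL)$ and $E\|P_{E_0}\xi\|^2<k$. Combining the three classes with (14) gives
$$
E\log Z_\kappa\le m\psi_\kappa+o(kL). \tag{16}
$$

**Step 4: the risk.** By (12) and Jensen's inequality, $E\log Z_\kappa\ge E\log Z_0-\alpha\kappa(D-G)$. Together with (15) and (16), this yields
$$
D-G\ge2t(t-1)mL-o(kL/v)\ge\{(1-\varepsilon)^3-o(1)\}\,k\lambda\,(1+1/v).
$$
Parts 3 and 6 of Proposition 3 give the same bound for $R$.

**Step 5: the factor 2.** Suppose that $v\ge1$, so that $\bar m=O(k)$. Now let the columns in $T$ be the first $k$ coordinate vectors, with coefficients $\sqrt{2(1-\varepsilon)\lambda}$. Let all other columns be orthogonal to them.

Apply (8) with $\tilde A=\hat A\setminus T$. We have $H(\hat A\mid\xi)\le H(\tilde A\mid\xi)+k\log2$. By (6), $h_{\hat A}-h_{\tilde A}\ge\lambda|\hat A\cap T|-O(|\hat A|+k)$. Hence
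$$
\lambda E|\hat A\cap T|\le\tfrac12E\sum_{i\in\hat A\cap T}y_i^2+O(k)\le(1-\varepsilon)\lambda E|\hat A\cap T|+O(k\sqrt\lambda).
$$
It follows that $E|\hat A\cap T|=o(k)$ and $E\sum_{i\in\hat A\cap T}y_i^2=o(k\lambda)$. By Jensen's inequality, $E\|P_T\bar\mu\|^2=o(k\lambda)$. Thus $R\ge(1-o(1))\|\mu\|^2=(2-2\varepsilon-o(1))k\lambda$.

Letting $\varepsilon$ decrease to zero slowly proves Theorem 6, and with it Theorem 2. ∎

## 4 Comparisons of model space priors

### 4.1 The optimal multiplicity correction

**Corollary 7.** *Let $v_*=0.6573\ldots$ be the positive root of $2v^3+v^2=1$. Under the assumptions of Theorem 2:*

1. *$\mathcal R=O(\sigma^2kL)$ if and only if $\liminf\lambda/L>1$.*
2. *$\liminf\mathcal R/(\sigma^2kL)\ge C_*:=(1+v_*^2)(1+1/v_*)=3.6107\ldots$*
3. *$\mathcal R/(\sigma^2kL)\to C_*$ if and only if $\lambda/L\to1+v_*^2=1.4320\ldots$*

*Proof.* We have $\lambda=(1+v^2)L$. The function $(1+v^2)\Lambda_-$ is at least 4 for $v\ge1$. For $v\le1$ it equals $1+1/v+v+v^2$, which is strictly convex, diverges at zero and is smallest at $v_*$. Since $v_*^2<1/2$, the bounds in Theorem 2 match near $v_*$. ∎

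The constant $C_*$ is smaller than the constant 4 that the bound of Leung and Barron (2006) gives for tempered weights. For $k=p^{o(1)}$, it is attained without knowledge of $k$ by the matryoshka doll prior with $g=p^{2v_*^2}\approx p^{0.864}$.

### 4.2 Unknown variance

Give $\sigma$ the prior $d\sigma/\sigma$. The posterior mean is then $\alpha\bar\mu^\circ$, where
$$
\bar\mu^\circ=\sum_Aw_A^\circ P_Ay,\qquad w_A^\circ\propto e^{-h_A}\big(\|y\|^2-\alpha\|P_Ay\|^2\big)^{-n/2}.
$$

**Theorem 8.** *Use the prior $\mathrm{MD}(\eta)$ on all $2^p$ models, with $g=n$ and unknown variance. Suppose that $p\ge n$, $k\to\infty$ and $k\log p=n^{o(1)}$. Then the worst-case risk of the posterior mean, over all designs and all $k$-sparse $\beta$ with $\|X\beta\|^2\le n\sigma^2$, is given by (2).*

*Proof.* We have $\lambda=\log(p\sqrt n)+o(1)$, $L\sim\log p$ and $\omega\sim\frac12\log n$. So $v^2\le1/2+o(1)$, and Theorem 2 with $\Gamma=n$ gives (2) for known variance. By scale equivariance we may take $\sigma=1$. It remains to show that $E\|\bar\mu^\circ-\bar\mu\|^2\to0$ uniformly.

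Merge rank-deficient models as in Proposition 1, and let $\pi$ denote the merged prior. Let $T$ be a model with $\mu\in V_T$ and $|T|\le k$.

We first remove large models by a prior mass argument, as in Castillo and van der Vaart (2012). The density of $N(\mu,I)$ is at most $(1+g)^{k/2}e^{\|\mu\|^2/(2g)}$ times that of $N(0,I+gP_T)$. Under the latter law, a set $\mathcal B$ of models has expected posterior mass at most $\pi(\mathcal B)/\pi(T)$. This holds for $w$. It also holds for $w^\circ$, which is the exact posterior given $y/\|y\|$. By (4), the prior mass of $\{|A|>n^{1/4}\}$ is $O(e^{-n^{1/4}})$, while the other factors are $\exp(n^{o(1)})$. So these models have expected mass at most $e^{-n^{1/5}}$ under both posteriors.

Put $Q=\alpha\|\xi\|^2+(1-\alpha)\|y\|^2$. Then $w_A^\circ\propto\exp\{\Psi(\ell_A)-h_A\}$, where $\Psi(\ell)=-\frac n2\log(1-2\alpha\ell/Q)$ is increasing. Consider the event that $|Q-n|\le n^{0.6}$ and that $\ell_A\le n^{0.3}$ whenever $|A|\le n^{1/4}$. It fails with probability at most $e^{-n^{0.1}}$. This follows from chi-squared concentration, the bound $Ee^{\ell_A/2}\le2^{|A|/2}$ and a union bound.

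On this event, $\Psi(\ell)=\alpha\ell+O(n^{-0.1})$ for $|\ell|\le n^{0.3}$. Moreover $\ell_T\ge0$, $h_T=n^{o(1)}$ and $\sum_Ae^{-h_A}=O(1)$. Hence the models with $\ell_A<-n^{0.3}$ have mass at most $e^{-n^{0.3}/3}$ under both posteriors. Conditioned on the remaining models, the two posteriors have likelihood ratio $1+O(n^{-0.1})$.

Every model satisfies $\|\delta_A\|^2\le\|\mu\|^2+\|\xi\|^2$. By the Cauchy–Schwarz inequality, the exceptional models and events therefore contribute $o(1)$, and
$$
E\|\bar\mu^\circ-\bar\mu\|^2\le O(n^{-0.2})\,D+o(1).
$$
Part 6 of Proposition 3 gives $D=n^{o(1)}$, which completes the proof. ∎

### 4.3 Comparison of the usual defaults

Table 1 evaluates Theorem 2 for $g=n$, $p=n^a$ and $k=n^{o(1)}$. The priors $\mathrm{MD}(\eta)$, $\mathrm{BB}(1,1)$ and $\mathrm{BB}(1,p)$ all have $v^2\to1/(2a)$. The prior $\mathrm{BB}(1,p^2)$ has $v^2\to1+1/(2a)$.

| Prior | $p=n^{1/3}$ | $p=n$ | $p=n^2$ | $p=n^8$ | $a$ large |
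|---|---|---|---|---|---|
| $\mathrm{MD}(\eta)$, $\mathrm{BB}(1,1)$, $\mathrm{BB}(1,p)$ | 5 | 3.621 | 3.75 | 5.31 | $\sim\sqrt{2a}$ |
| $\mathrm{BB}(1,p^2)$ | 7 | 5 | 4.50–5.44 | 4.12–4.98 | 4–4.83 |

*Table 1: Limiting worst-case risk for known variance, in units of $\sigma^2k\log p$. Ranges are lower and upper bounds. The optimal value is 3.611.*

When $p$ is comparable to $n$, the table supports two claims of Womack et al. (2025). The matryoshka doll prior is very nearly optimal, and $\mathrm{BB}(1,p^2)$ penalizes too much.

The table also shows the limits of those claims. For very sparse signals, first-order risk does not separate the matryoshka doll prior from $\mathrm{BB}(1,1)$. When $k$ grows like a power of $p$, the two penalties differ by $\log k$, and either prior can be the better one, depending on $g$.

Finally, $\mathrm{BB}(1,p^2)$ becomes the safer prior when $p$ is a large power of $n$. If $\log p/\log n\to\infty$, then (2) is of order $\sigma^2k(\log p)^{3/2}/\sqrt{\log n}$, which exceeds the minimax rate by an unbounded factor.

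## 5 Discussion

The worst-case risk of model averaging depends on the model space prior and on $g$ only through the penalty $\lambda$. A penalty of $L$ per predictor offsets the number of models, but on collinear designs the excess $\lambda-L$ governs the risk. Too small an excess lets the posterior settle on proxies that fit the noise, and too large an excess removes real signals. The best excess is about $0.432L$.

Several questions remain open. For $1/2<v^2<35/24$, our upper and lower bounds differ by a factor of up to $(1+\sqrt2)/2$. This does not affect Corollary 7, but we do not know the exact constant there. The optimality statement concerns priors of the form (3). It does not cover priors that adapt to the geometry of the design, or penalties with $\lambda-L=O(\log L)$. Mixtures of $g$-priors, for which the effective penalty depends on the size of the signal, are also not covered.
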